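\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\gM}{\mathbf{M}}
\newcommand{\tM}{\widetilde{\mathbf{M}}}
\newcommand{\gE}{\mathbf{E}}
\newcommand{\gF}{\mathbf{F}}
\newcommand{\gC}{\mathbf{C}}
\newcommand{\gS}{\mathbf{S}}
\newcommand{\gX}{\mathbf{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\MSpin}{\mathbf{MSpin}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Arf}{\mathrm{Arf}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\lra}{\longrightarrow}

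\title[Picard groups of $r$-Spin moduli spaces]{The Picard group of $r$-Spin moduli space via four-dimensional bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Randal-Williams' description of the Picard group of the moduli space of $r$-Spin Riemann surfaces. The group has two generators, which are characteristic numbers of $4$-manifolds, and one relation, which is half the first Pontrjagin class. The proof treats all primes at once, and applies in genus at least $8$.
\end{abstract}
\maketitle

\section{Introduction}

Fix integers $r, g \geq 2$ such that $r$ divides $2g-2$. An \emph{$r$-Spin structure} on a Riemann surface $\Sigma$ is a line bundle $L$ together with an isomorphism $L^{r} \cong T\Sigma$. Closed $r$-Spin Riemann surfaces of genus $g$ are parametrised by a smooth Deligne--Mumford stack $\gM_g^{1/r}$ over $\bC$. It is connected for odd $r$, and for even $r$ it has two components, labelled by the Arf invariant \cite{RW14}. Let $\gM$ be any component. Remembering only the isomorphism class of $L$ gives a $\bZ/r$-gerbe $\gM \to \tM$, where $\tM$ is a finite cover of the moduli space $\gM_g$ of Riemann surfaces. All (co)homology is taken in the orbifold sense, and is integral unless we say otherwise.

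Randal-Williams \cite{RW12} determined the Picard group of $\gM$ for $g \geq 9$, and its first homology for $g \geq 6$. We give a simpler proof of these results.

\subsection{Low-dimensional homology}

Let $\pi$ be the universal family over $\gM$ and $L$ the universal $r$-th root of its vertical tangent bundle. Fibre integration in cohomology and in complex $K$-theory gives, for each $a \in \bZ$, classes
$$\kappa_1^{a/r} := \pi_!(c_1(L^{a})^2), \qquad \lambda^{a/r} := c_1(\pi_!^K(L^{-a}))$$
in $H^2(\gM)$. We write $\kappa := \kappa_1^{1/r}$, so that $\kappa_1^{a/r} = a^2\kappa$, and write $\lambda := \lambda^{r/r}$ for the Hodge class. Put
$$N := \gcd(24, r^2).$$
Thus the $2$-part of $N$ is $1$, $4$ or $8$ according as $r$ is odd, twice an odd number, or a multiple of $4$, and its $3$-part is $\gcd(3,r)$.

\begin{thm}\label{thm:Main}
If $g \geq 5$ then $H_1(\gM) \cong \bZ/N$. If $g \geq 8$ then $H^2(\gM) \cong \bZ \oplus \bZ/N$, with the following presentation.
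\begin{enumerate}[(i)]
\item For odd $r$,
$$H^2(\gM) = \langle \lambda, \kappa \mid 12\lambda - r^2\kappa \rangle, \qquad \lambda^{a/r} = \lambda - \tfrac{a(r-a)}{2}\kappa.$$
\item For even $r$ there are exactly two classes $\mu$ with $2\mu = \lambda^{1/2}$. Let $\mu$ be either of them, and let $\nu := \lambda^{1/2+1/r} - \lambda^{1/2}$. Then
$$H^2(\gM) = \langle \mu, \nu \mid 24\mu + r^2\nu \rangle, \qquad \kappa = 2\nu, \qquad \lambda^{a/r} = 2\mu + (\tfrac{r}{2}-a)^2\nu.$$
\end{enumerate}
\end{thm}

The class called $\mu$ in \cite{RW12} satisfies $2\mu = \lambda^{-1/2} + 12\lambda^{1/2}$. By (ii) the right-hand side equals $\lambda^{1/2}$, so that class is one of our two choices.

\subsection{Divisibility and torsion}

In \cite{RW12} the relations between these classes are expressed through the following statements, which can be read off from the presentation. Let $U_r$ be $12/N$ for odd $r$, and $48/N$ for even $r$. Explicitly, $U_r$ is $12$, divided by $2$ if $4 \mid r$ and by $3$ if $3 \mid r$.

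\begin{cor}\label{cor:Classes}
Let $g \geq 8$. In what follows $\mu$ is to be ignored if $r$ is odd.
\begin{enumerate}[(i)]
\item The classes $\lambda^{a/r}$, $\kappa_1^{a/r}$ and $\mu$ generate $H^2(\gM)$.
\item There is an isomorphism $H^2(\gM)/\mathrm{torsion} \cong \bZ$ under which
$$\kappa_1^{a/r} \mapsto a^2U_r, \qquad \lambda^{a/r} \mapsto \tfrac{U_r}{12}(r^2-6ar+6a^2), \qquad \mu \mapsto -\tfrac{U_r}{48}r^2.$$
In particular $H^2(\gM_g) = \bZ\{\lambda\}$ injects into $H^2(\gM)$.
\item There is a unique homomorphism $\varphi : H^2(\gM) \to \bZ/24$ with $\varphi(\lambda^{a/r}) = 2$, $\varphi(\kappa_1^{a/r}) = 0$ and $\varphi(\mu) = 1$. It is injective on the torsion subgroup.
\end{enumerate}
Hence a relation holds among these classes exactly when it holds after applying the maps in (ii) and (iii).
\end{cor}

\begin{example}
For $r=2$ we have $\nu = \lambda - 2\mu$, and the relation becomes $4(\lambda+4\mu)$. For $r = 3$ we have $\kappa = \lambda - \lambda^{1/3}$, and it becomes $3(\lambda + 3\lambda^{1/3})$. For $r=4$ we have $\nu = \lambda^{1/4} - 2\mu$, and it becomes $-8(\mu - 2\lambda^{1/4})$. These are the three presentations worked out in \cite{RW12}.
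\end{example}

\subsection{Picard groups}

Write $\Pic_\alg$ and $\Pic_\hol$ for the groups of algebraic and of holomorphic line bundles on a stack, and $\mathcal{NS}$ for the quotient of $\Pic_\hol$ by the topologically trivial bundles.

\begin{thm}\label{thm:Picard}
Let $g \geq 8$, and let $\gX$ be $\gM$ or $\tM$. In the sequence
$$\Pic_\alg(\gX) \lra \Pic_\hol(\gX) \lra \mathcal{NS}(\gX) \overset{c_1}\lra H^2(\gX),$$
the composite and the third map are isomorphisms, and the second map is onto.
\end{thm}

\subsection{Relation to the work of Randal-Williams}

We start, as \cite{RW12} does, from the Madsen--Weiss theorem for $r$-Spin surfaces, which replaces $\gM$ by the infinite loop space of a Thom spectrum $\gE$. The proof in \cite{RW12} then has three parts. Adams spectral sequences at the primes $2$ and $3$ give the abstract group. A calculation with Dyer--Lashof operations identifies the torsion classes. Results of Farkas and Teixidor i Bigas on theta-characteristics show that $\mu$ is algebraic.

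We replace the first two parts by the observation that the cofibre of the unit map $\gE \to \gE \wedge \MSpin$ has a single cell in the relevant dimensions. One exact sequence then gives the generators and the relation together. We replace the third part by the Riemann existence theorem. Our proof that $c_1$ is injective is the one in \cite{RW12}.

The range of genera needs a comment. The 2011 version of \cite{RW12} quotes homological stability in degrees $5* \leq 2g-7$. The final version of \cite{RW14} gives this range for $r=2$, but only $6* \leq 2g-8$ in general. This leaves out $H^2$ for $g=9$, $r = 4, 8, 16$, and $H_1$ for $g=6$, $r=5,10$. Appendix \ref{sec:Range} covers these cases by a direct stability argument, which also gives our bounds $g \geq 8$ and $g \geq 5$. A reader who grants the range quoted in \cite{RW12}, and wants only the theorems stated there, can omit the appendix.

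Several of the ideas have precedents. Galatius and Randal-Williams \cite{GRW16} compute abelianisations of high-dimensional mapping class groups by comparing Madsen--Tillmann spectra with bordism spectra. The role of Rokhlin's theorem for $2$-Spin mapping class groups goes back to Lee, Miller and Weintraub \cite{LMW}. Torsion of orders $4$ and $3$ in the Picard group was constructed by Jarvis \cite{Jarvis}. Lemma \ref{lem:Roots} is a form of the standard Kummer argument, and Putman \cite{Putman} uses the Riemann existence theorem in a similar way for torsion classes. The sources for the appendix are given there.

\section{Madsen--Weiss theory}\label{sec:MW}

We also write $L$ for the universal line bundle over $\CP^\infty$, and put $x := c_1(L)$. Let $\gE = \mathbf{MTSpin}^r(2)$ be the Thom spectrum of $-L^r$, which has one cell in each of the dimensions $-2, 0, 2, \ldots$. Let $Y := \Omega^\infty_0\gE$. The Pontrjagin--Thom construction for the universal family, followed by translation to the base component, is a map
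$$\alpha : \gM \lra Y.$$

There is a version for the surface $\Sigma_{g,1}$ with one boundary component, where no divisibility condition on $g$ is needed. The set $P_g$ of isomorphism classes of $r$-Spin structures on $\Sigma_{g,1}$ is a torsor for $H^1(\Sigma_{g,1};\bZ/r)$. The moduli space $\cM_{g,1}$ is the homotopy quotient of $P_g$ by the mapping class group $\Gamma_{g,1}$. It too has a Pontrjagin--Thom map $\alpha$ to $Y$. These maps commute up to homotopy with gluing on a fixed $r$-Spin surface, such as a handle or a disc.

\begin{thm}[\cite{RW14}, building on \cite{GMTW, GRW10}]\label{thm:MW}
If $g$ is large enough compared with $i$, then $\alpha$ maps the $i$-th homology of each component of $\cM_{g,1}$ isomorphically to $H_i(Y)$.
\end{thm}

We use this through the following statement about closed surfaces.

\begin{prop}\label{prop:Range}
The map $\alpha : \gM \to Y$ induces an isomorphism on $H_1$ for $g \geq 5$, and on $H^2$ for $g \geq 8$.
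\end{prop}

For $g \geq 7$ and $g \geq 10$ respectively this is contained in \cite{RW14}. In Appendix \ref{sec:Range} we deduce the full statement from Theorem \ref{thm:MW}.

\section{Computing the low-dimensional cohomology of $Y$}

\subsection{Characteristic numbers}

Let $\gF := \gE \wedge \MSpin$. Then $\pi_i(\gF)$ is the bordism group of closed oriented $(i+2)$-manifolds $W$ with a line bundle $L$ and a Spin structure on $L^r - TW$. The bundle $L^r$ has a canonical Spin structure if $r$ is even, and $L^r - L$ has one if $r$ is odd. Therefore
$$\pi_i(\gF) \cong \begin{cases} \Omega_{i+2}^{\Spin^c} & r \text{ odd},\\[2pt]
\Omega^{\Spin}_{i+2}(\CP^\infty) \cong \Omega_{i+2}^{\Spin} \oplus \Omega_i^{\Spin^c} & r \text{ even}.\end{cases}$$
In dimensions $0$ to $4$ the Spin bordism groups are $\bZ, \bZ/2, \bZ/2, 0, \bZ$ and the $\Spin^c$ bordism groups are $\bZ, 0, \bZ, 0, \bZ^2$ \cite[Chapter XI]{Stong}. So for every $r$ we have
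\begin{equation}\label{eq:Bordism}
\pi_1(\gF) = 0, \qquad \pi_2(\gF) \cong \bZ^2.
\end{equation}

For $[W, L] \in \pi_2(\gF)$ let $\sigma$ be the signature of $W$, so that $\langle p_1(W), [W]\rangle = 3\sigma$. Define
\begin{equation}\label{eq:Numbers}
k := \langle x^2, [W] \rangle, \qquad \ell_a := \langle e^{(r/2-a)x}\hat{A}(W), [W]\rangle = \tfrac18\big((r-2a)^2k - \sigma\big),
\end{equation}
and put $\ell := \ell_r$. The number $\ell_a$ is an integer, being the index of a $\Spin^c$ Dirac operator with determinant $L^{r-2a}$.

\begin{lem}\label{lem:Basis}
The group $\Hom(\pi_2(\gF), \bZ)$ has basis $\ell$, $k$ if $r$ is odd, and basis $m := -\sigma/16$, $n := k/2$ if $r$ is even.
\end{lem}
\begin{proof}
By \eqref{eq:Bordism} it is enough to show that the given pair maps $\pi_2(\gF)$ onto $\bZ^2$. For odd $r$, take $W = \CP^2$ with $L = \mathcal{O}(1)$ and with $L = \mathcal{O}(3)$. The values of $(\ell, k)$ are $(\frac{r^2-1}{8}, 1)$ and $(\frac{9r^2-1}{8}, 9)$, and these have determinant $-1$.

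For even $r$ the manifold $W$ is Spin. So $m$ is an integer by Rokhlin's theorem, and $n$ is an integer because the intersection form is even. The pair $(m,n)$ is $(1,0)$ on a K3 surface with trivial $L$, and $(0,1)$ on $S^2 \times S^2$ with $L = \mathcal{O}(1,1)$.
\end{proof}

\subsection{The relation}

Let $Z := \Omega^\infty_0\gF$. It is simply-connected by \eqref{eq:Bordism}, so $H^2(Z) = \Hom(\pi_2(\gF), \bZ)$. This group contains the characteristic number
\begin{equation}\label{eq:Rho}
\rho := \langle \tfrac{p_1}{2}(L^r - TW), [W]\rangle = \tfrac12(r^2k - 3\sigma) = 12\ell - r^2k.
\end{equation}
For even $r$ we can also write $\rho = 24m + r^2n$. The unit $\gS \to \MSpin$ induces a map $\gE \to \gF$, and so a map $\iota : Y \to Z$.

\begin{prop}\label{prop:Key}
We have $H_1(Y) \cong \bZ/N$. The map $\iota^* : H^2(Z) \to H^2(Y)$ is onto, and its kernel is generated by $\rho$.
\end{prop}
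\begin{proof}
Let $\gC = \gE \wedge (\MSpin/\gS)$ be the cofibre of $\gE \to \gF$. The space $B\Spin$ is $3$-connected, and $H^4(B\Spin) \cong \bZ$ is generated by $\frac{p_1}{2}$. By the Thom isomorphism and the Hurewicz theorem, $\MSpin/\gS$ is $3$-connected with $\pi_4 \cong \bZ$. The bottom cell of $\gE$ has dimension $-2$, so $\gC$ is $1$-connected with $\pi_2(\gC) = H_2(\gC) \cong \bZ$. A generator of $H^2(\gC)$ pulls back to $\frac{p_1}{2}$ times the Thom class of $\gF$. Thus the map $\pi_2(\gF) \to \pi_2(\gC)$ is $\rho$, and we have an exact sequence
$$\pi_2(\gF) \overset{\rho}\lra \bZ \lra \pi_1(\gE) \lra \pi_1(\gF) = 0.$$
In the basis of Lemma \ref{lem:Basis} the coefficients of $\rho$ have greatest common divisor $N$. Hence $H_1(Y) = \pi_1(\gE) \cong \bZ/N$.

Now consider the fibration $Y \to Z \to B := \Omega^\infty\gC$. Its base is simply-connected and $H^1(Y) = 0$, so the Serre spectral sequence gives an exact sequence
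$$0 \lra H^2(B) \lra H^2(Z) \overset{\iota^*}\lra H^2(Y) \lra H^3(B).$$
We have just seen that $H^2(B) \cong \bZ$ has image generated by $\rho$. The spectrum $\gC$ has finite type and its rational homology lies in even degrees, so $\pi_3(B)$ is finite. Its quotient $H_3(B)$ is then finite too. As $H_2(B)$ is free, it follows that $H^3(B) = 0$.
\end{proof}

\section{Identifying the classes}

\begin{lem}\label{lem:Identify}
The map $\alpha^*\iota^* : H^2(Z) \to H^2(\gM)$ sends $k$ to $\kappa$ and $\ell_a$ to $\lambda^{a/r}$.
\end{lem}
\begin{proof}
Let $u \in H^{-2}(\gE)$ and $u_K \in K^0(\gE)$ be the Thom classes of the complex virtual bundle $-L^r$. Let $v \in H^0(\MSpin)$ be the Thom class and $v_K \in K^0(\MSpin)$ the Atiyah--Bott--Shapiro class. Both $v$ and $v_K$ restrict to $1$ on $\gS$. The classes
$$x^2u \wedge v \in H^2(\gF), \qquad L^{-a}u_K \wedge v_K \in K^0(\gF)$$
give maps $Z \to K(\bZ,2)$ and $Z \to BU$, whose composites with $\iota$ are therefore induced by $x^2u$ and $L^{-a}u_K$. By the definition of fibre integration, the further composites with $\alpha$ classify $\kappa$ and the virtual bundle $\pi_!^K(L^{-a})$ minus its rank.

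It remains to evaluate the two maps on $\pi_2(Z)$. The first gives $k$. On the second, $c_1$ may be computed by the Chern character, and gives
$$\langle e^{-ax}\,\Td(L^r)\,\hat{A}(TW - L^r), [W]\rangle.$$
This equals $\ell_a$, because $\Td(L^r) = e^{rx/2}\hat{A}(L^r)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Main}]
Propositions \ref{prop:Range} and \ref{prop:Key} give $H_1(\gM)$, and for $g \geq 8$ they identify $H^2(\gM)$ with $\Hom(\pi_2(\gF),\bZ)/\langle\rho\rangle \cong \bZ \oplus \bZ/N$. From \eqref{eq:Numbers} we have
$$\ell_a = \ell - \tfrac{a(r-a)}{2}k, \qquad\text{and for even $r$,}\qquad \ell_a = 2m + (\tfrac r2 - a)^2n.$$
Lemmas \ref{lem:Basis} and \ref{lem:Identify} now give (i). They also give (ii), with $\mu$ the image of $m$ and $\nu$ the image of $n = \ell_{r/2+1} - \ell_{r/2}$.

For even $r$ the group has a unique element of order two, $\tau = 12\mu + \frac{r^2}{2}\nu$, so the only other half of $\lambda^{1/2}$ is $\mu + \tau$. The assignment $\mu \mapsto \mu + \tau$, $\nu \mapsto \nu$ defines an involution of the group, which fixes $\kappa$ and each $\lambda^{a/r}$. So (ii) holds for this choice as well.
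\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:Classes}]
Part (i) is immediate, as $\nu$ is a difference of two of the $\lambda^{a/r}$. The torsion-free quotient is identified with $\bZ$ by
$$(\lambda, \kappa) \mapsto (r^2/N,\ 12/N) \qquad\text{or}\qquad (\mu,\nu) \mapsto (-r^2/N,\ 24/N),$$
according to the parity of $r$. Substituting in the formul\ae{} of Theorem \ref{thm:Main} gives (ii).

Define $\varphi$ by $(\lambda,\kappa) \mapsto (2,0)$ or $(\mu,\nu) \mapsto (1,0)$. In both cases the relator goes to $24$, so $\varphi$ is well defined, and it has the stated values. The torsion subgroup is cyclic of order $N$, generated by the relator divided by $N$. This element goes to $24/N$, which has order $N$ in $\bZ/24$.
\end{proof}

\section{From cohomology to Picard groups}

Let $\gX$ be $\gM$ or $\tM$. Recall that topological line bundles on an orbifold are classified by their first Chern classes \cite{ERW}.

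\begin{lem}\label{lem:Roots}
The cokernel of $c_1 : \Pic_\alg(\gX) \to H^2(\gX)$ is torsion-free.
\end{lem}
\begin{proof}
Suppose that $dy = c_1(A)$ with $d \geq 1$ and $A$ algebraic. Choose a topological line bundle $D$ with $c_1(D) = y$, and an isomorphism $D^{d} \cong A$. After removing zero sections, the $d$-th power map $D^\times \to A^\times$ is a finite covering.

By the Riemann existence theorem \cite[XII, 5.1]{SGA1}, finite topological coverings of a scheme of finite type over $\bC$ form a category equivalent to that of its finite \'etale covers. The same holds for Deligne--Mumford stacks, by \'etale descent. So $D^\times$ is algebraic. The action of $\bC^\times$ on $D^\times$ is algebraic too, since it lifts the algebraic action $(z,w) \mapsto z^dw$ on $A^\times$. Thus $D^\times$ is an algebraic $\bC^\times$-torsor over $\gX$, with Chern class $y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Picard}]
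The gerbe $\gM \to \tM$ is a rational cohomology equivalence. By Theorem \ref{thm:Main}, $H^1(\gX) = 0$ and $H^2(\gX)$ is rationally spanned by $\lambda$, the class of the determinant of the Hodge bundle. So the cokernel in Lemma \ref{lem:Roots} is also torsion, and $c_1 : \Pic_\alg(\gX) \to H^2(\gX)$ is onto.

For injectivity we use \cite[Theorem 14.3]{Hain}: on an orbifold with $H^1 = 0$ which is finitely covered by a smooth quasi-projective variety, every topologically trivial algebraic line bundle is trivial. This applies to $\tM$, as one sees by adding a level $3$ structure. If an algebraic line bundle on $\gM$ is topologically trivial, then the automorphisms $\bZ/r$ of the gerbe act trivially on its fibres. The bundle and its topological trivialisation therefore descend to $\tM$, and so the bundle is trivial.

Finally, $\Pic_\hol(\gX) \to \mathcal{NS}(\gX)$ is onto and $\mathcal{NS}(\gX) \to H^2(\gX)$ is injective by definition. The latter is onto because the composite is.
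\end{proof}

\appendix

\section{The stable range}\label{sec:Range}

Here we prove Proposition \ref{prop:Range}. We use Quillen's spectral sequence in the form given by Hatcher and Vogtmann \cite{HV}, and treat its rows as Koszul-type complexes in the manner of Ellenberg, Venkatesh and Westerland \cite{EVW}. Catanese, L\"onne and Perroni \cite{CLP} use labelled tethered chains in a similar way for curves with symmetries. For $r=2$, see Sierra \cite{Sierra} for improved ranges.

\subsection{Adding a handle}

Restriction to the two sides of a boundary connected sum gives $P_{g+h} = P_g \times P_h$. So each $u \in P_1$ defines a map $\cM_{g,1} \to \cM_{g+1,1}$, and we write $s_u$ for its effect on homology. Set $\Arf := 0$ when $r$ is odd. The Arf invariant is additive and takes all its values in genus one. For $g \geq 2$ it classifies the $\Gamma_{g,1}$-orbits in $P_g$ \cite[Theorem 2.9]{RW14}. The case $g=2$ shows that
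\begin{equation}\label{eq:Arf}
s_us_v \text{ depends only on } \Arf(u) + \Arf(v).
\end{equation}
In particular the $s_u$ commute. Fix $o \in P_1$ with $\Arf(o) = 0$.

\begin{prop}\label{prop:Stability}
If $g \geq 3i+2$, then $s_o : H_i(\cM_{g-1,1}) \to H_i(\cM_{g,1})$ is surjective and $s_o : H_i(\cM_{g,1}) \to H_i(\cM_{g+1,1})$ is injective.
\end{prop}
\begin{proof}
For $i=0$ this is the classification of orbits. Let $i \geq 1$, and assume the result in lower degrees.

\emph{The spectral sequence.} A \emph{tethered torus} in $\Sigma_{g,1}$ is an oriented embedding of $\Sigma_{1,1}$, together with an arc from a basepoint on its boundary to a fixed interval in $\partial\Sigma_{g,1}$. Isotopy classes of systems of $p+1$ disjoint tethered tori, ordered along the interval, are the $p$-simplices of a semi-simplicial set. It is $\frac{g-3}{2}$-connected \cite[Theorem 6.25]{PS}, as a consequence of the main theorem of \cite{HV}. The group $\Gamma_{g,1}$ is transitive on $p$-simplices, and a stabiliser is the mapping class group $\Gamma_{g-p-1,1}$ of the complement.

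Restriction to the tori and their complement identifies $P_g$ with $P_1^{p+1} \times P_{g-p-1}$. So the augmented spectral sequence of the action, with coefficients in $\bZ[P_g]$, has
$$E^1_{p,q}(g) = \bZ[P_1^{p+1}] \otimes H_q(\cM_{g-p-1,1}), \qquad p \geq -1,$$
and $E^\infty_{p,q}(g) = 0$ for $p+q \leq \frac{g-3}{2}$. Forgetting a torus glues it back on to the complement, and the choice of identification of the result with the standard surface has no effect on homology. Hence
$$d^1\big((u_0, \ldots, u_p) \otimes y\big) = \sum_j (-1)^j (u_0, \ldots, \widehat{u_j}, \ldots, u_p) \otimes s_{u_j}y.$$

\emph{The lower rows.} We claim that $E^2_{p,q}(g) = 0$ if $q < i$, $p \geq 0$ and $g-p-1 \geq 3q+2$. Applying $s_o$ to the coefficients is a chain map $E^1_{*,q}(g-1) \to E^1_{*,q}(g)$. The map $h((u_0, \ldots, u_p) \otimes y) := (o, u_0, \ldots, u_p) \otimes y$ satisfies $d^1h + hd^1 = s_o$. Let $c \in E^1_{p,q}(g)$ be a cycle. By the inductive hypothesis on surjectivity, $c = s_ob$ for some $b$. Then $s_od^1b = 0$, so $d^1b = 0$ by the inductive hypothesis on injectivity. Thus $c = d^1hb$, proving the claim.

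\emph{Generators and relations.} Write $M_g := H_i(\cM_{g,1})$. The higher differentials into position $(-1,i)$ come from positions $(p, i-p)$ with $p \geq 1$, and those into $(0,i)$ come from $(p+1, i-p)$ with $p \geq 1$. By the claim, their sources vanish for $g \geq 3i+1$ and for $g \geq 3i+2$ respectively. In these ranges $E^\infty_{-1,i}$ and $E^\infty_{0,i}$ vanish, and hence so do $E^2_{-1,i}$ and $E^2_{0,i}$. This says the following.
\begin{enumerate}[(a)]
\item For $g \geq 3i+1$, the group $M_g$ is spanned by the subgroups $s_uM_{g-1}$.
\item For $g \geq 3i+2$, given homomorphisms $f_u : M_{g-1} \to A$ with $f_us_v = f_vs_u$ for all $u,v \in P_1$, there is a homomorphism $f : M_g \to A$ with $fs_u = f_u$ for all $u$.
\end{enumerate}

\emph{Conclusion.} Let $g \geq 3i+2$. Choose elements $u*v \in P_1$ which have Arf invariant $\Arf(u) + \Arf(v)$ and depend only on this sum. By (a), $M_g$ is spanned by the images of the maps $s_vs_w$. These equal $s_os_{v*w}$ by \eqref{eq:Arf}, so $s_o$ maps onto $M_g$.

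By \eqref{eq:Arf} we have $s_{u*v}s_w = s_{u*w}s_v$. So for each $u$, (b) provides $f_u : M_g \to M_g$ with $f_us_v = s_{u*v}$. This is symmetric in $u$ and $v$, so (b) in genus $g+1$ provides $f : M_{g+1} \to M_g$ with $fs_u = f_u$. Now
$$fs_os_vs_w = s_{o*v}s_w = s_vs_w.$$
Hence $fs_o$ is the identity of $M_g$, and $s_o$ is injective on $M_g$.
\end{proof}

\subsection{Closing the surface}

\begin{proof}[Proof of Proposition \ref{prop:Range}]
Let $\cM$ be the component of $\cM_{g,1}$ with the same Arf invariant as $\gM$, and let $\gamma : \cM \to \gM$ be the map which glues on a disc. By Theorem \ref{thm:MW} and Proposition \ref{prop:Stability}, $\alpha\gamma$ is an isomorphism on $H_i$ for $g \geq 3i+2$. It is thus an isomorphism on $H_1$ for $g \geq 5$, and on $H^2$ for $g \geq 8$. So it suffices to show that $\gamma$ is surjective on $H_1$ and injective on $H^2$.

Up to contractible choice, an embedded standard $r$-Spin disc in $(\Sigma_g, L)$ is a unit vector in $L$. So the homotopy fibre of $\gamma$ is the circle bundle $S$ of $L \to \Sigma_g$. As $S$ is connected, $\gamma$ is surjective on $H_1$. As $L$ has non-zero degree, $H^1(S) = H^1(\Sigma_g)$. The image of $\pi_1(\gM)$ in the mapping class group has finite index, so it contains a non-zero power of every Dehn twist, and fixes no non-zero element of $H^1(\Sigma_g)$. In the Serre spectral sequence, the kernel of $\gamma^*$ on $H^2$ is the image of these invariants, so it is zero.
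\end{proof}

\end{document}
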